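\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,tikz,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Ac}{\mathcal{A}^\circ}
\newcommand{\from}{\leftarrow}
\newcommand{\vtx}[4]{\begin{tikzpicture}[scale=0.5,baseline=-2pt]
\draw[<-] (-1,0) node[left]{$\scriptstyle #1$} -- (1,0) node[right]{$\scriptstyle #4$};
\draw[<-] (0,-1) node[below]{$\scriptstyle #3$} -- (0,1) node[above]{$\scriptstyle #2$};
\end{tikzpicture}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

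\title[Lattice paths on a cone and the shuffle-exponential formula]{Lattice paths on a cone and the shuffle-exponential formula: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbali and Gunna expressed the generating function of the conic partition functions $Z_N$ of the $U_t(\widehat{sl}_{n+1|m})$ vertex model as a shuffle-exponential. We give a short proof of their theorem which assumes only the Yang--Baxter equation and unitarity. It rests on two facts:
\begin{enumerate}[label=\roman*)]
\item Any one colour can be split off from the generating function as a left shuffle factor. Since the choice of colour is free, these factors commute.
\item For $q=t^{n+1-m}$, $n\neq m$, and the loop weights of the quantum trace, the vertex next to the tip of the cone sums to zero.
\end{enumerate}
The formula follows by interpolation in $q$, and no domain-wall partition function has to be evaluated. We then deduce their formula for the skew Macdonald functions from the Pieri rule.
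\end{abstract}
\maketitle

\section{Introduction}
The commutative Feigin--Odesskii shuffle algebra $\Ac$ \cite{FO,FHHSY} is a model of the ring of symmetric functions whose elements are rational functions. Garbali and Zinn-Justin \cite{GZJ} realized these elements as square lattice partition functions, with boundary conditions given by central elements of Hecke algebras. Garbali and Gunna \cite{GG} closed the square lattice into a cone and allowed any number of bosonic and fermionic colours. Their main theorem states that the resulting partition functions are generated by a shuffle-exponential, a version of the mixed Cauchy kernel of \cite{FHSSY}.

We know of two derivations of this theorem. The one in \cite{GG} conjugates the lattice by the supersymmetric $F$-matrix and evaluates the bosonic and fermionic domain-wall partition functions which appear. It then exponentiates them using a summation identity for the Izergin determinant, the commutativity theorem of \cite{FHHSY} and the exponential formulas of \cite{Ng_moduli}. Garbali and Negu\c{t} \cite{GN} recover the theorem as a matrix element of a more general identity. Their argument uses the structure theory of quantum toroidal algebras, and in the presence of fermionic colours it depends on a conjecture.

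The proof given here uses none of these ingredients. It works directly on the lattice, and the only property of the shuffle product that it needs is associativity.

\subsection{Conic partition function}
Fix $n,m\geq0$ and indeterminates $q,t$. Edges are labelled by $0\dots n+m$, where $0$ marks an empty edge and the other labels are called colours. The labels $0\dots n$ are bosonic and the labels $n+1\dots n+m$ are fermionic. We order them by $1\prec 2\prec\dots\prec n+m\prec 0$.

Take an $N\times N$ grid. Its rows point to the left and carry parameters $x_1\dots x_N$, counted from the top. Its columns point down and carry parameters $y_1\dots y_N$, counted from the left. The vertex in row $i$ and column $j$ has the following weights, where $u=x_i/y_j$ and $a\neq b$:
\begin{equation}\label{eq:weights}
\begin{array}{c@{\qquad}c@{\qquad}c}
\vtx{a}{a}{b}{b} & \vtx{b}{a}{a}{b} & \vtx{a}{a}{a}{a}\\[2.4em]
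\dfrac{(1-t)\,u^{\delta_{b\prec a}}}{1-tu} &
\dfrac{t^{\delta_{b\prec a}}(1-u)}{1-tu} &
\begin{cases} 1 & a \text{ bosonic}\\[0.2em] \dfrac{u-t}{1-tu} & a\text{ fermionic}\end{cases}
\end{array}
\end{equation}
Here $\delta_{b\prec a}$ is $1$ if $b\prec a$ and $0$ otherwise. All other vertices have weight zero. To form the cone, put $y_i=qx_i$ and join the bottom end of column $i$ to the right end of row $i$:
\begin{equation}\label{eq:cone}
\begin{tikzpicture}[scale=0.75,baseline=(current bounding box.center)]
\foreach \i in {1,2,3}{
  \draw[->,rounded corners=4pt] (\i,3.5) -- (\i,{0.3*\i-0.5}) -- ({4.5-0.3*\i},{0.3*\i-0.5}) -- ({4.5-0.3*\i},{4-\i}) -- (0.5,{4-\i});
  \node at (\i,3.75) {$\scriptstyle 0$};
  \node at (\i,4.2) {$\scriptstyle qx_{\i}$};
  \node at (0.25,{4-\i}) {$\scriptstyle 0$};
  \node at (-0.35,{4-\i}) {$\scriptstyle x_{\i}$};
}
\fill (3.3,0.7) circle (1.5pt);
\end{tikzpicture}
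\end{equation}
The dot marks the tip of the cone, and we call the $N$ joined edges the {\it seam}. Let $\Omega_N^{(n,m)}$ be the set of labellings $C$ built from the vertices \eqref{eq:weights}, with $0$ on the top and left boundaries. Write $W_C$ for the product of the vertex weights and $\Lambda_a(C)$ for the number of seam edges labelled $a$. Paths of equal colour are understood to touch without crossing. Every loop is then a simple curve which meets the seam once, so $\Lambda_a(C)$ is also the number of loops of colour $a$. The conic partition function is:
\begin{equation}\label{eq:Z}
Z_N:=\sum_{C\in\Omega_N^{(n,m)}}W_C\prod_{a=0}^{n+m}\omega_a^{\Lambda_a(C)},
\qquad
(\omega_0\dots\omega_{n+m}):=(z_0,z_1\dots z_n,-w_1\dots -w_m)
\end{equation}
The model with one bosonic and one fermionic colour provides a second family of functions:
\begin{equation}\label{eq:L}
L_k:=\sum_{C\in\Omega_k^{(1,1)}:\ \Lambda_0(C)=0}(-1)^{\Lambda_2(C)}\Lambda_2(C)\,W_C
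\end{equation}
The {\it shuffle product} of symmetric rational functions $f(x_1\dots x_k)$ and $g(x_1\dots x_l)$ is:
\begin{equation}\label{eq:shuffle}
f*g:=\sum_{\substack{S\subseteq[k+l]\\|S|=k}}f(x_S)\,g(x_{S^c})\prod_{i\in S,\,j\in S^c}\zeta(x_i/x_j),
\qquad
\zeta(u):=\frac{(1-qu)(1-t^{-1}u)}{(1-u)(1-qt^{-1}u)}
\end{equation}
where $x_S$ lists the $x_i$ with $i\in S$ in increasing order of $i$. This product is associative, and its unit is the function $1$ of no variables. We write $\exp_*$ and $\log_*$ for the exponential and logarithm series formed with $*$.

\begin{thm}[{\cite[Theorem 1.1]{GG}}]\label{thm:main}
The functions $Z_N$ and $L_k$ are symmetric in the $x$'s, and the $L_k$ commute under $*$. For all $n,m\geq0$ the series $Z(v):=\sum_{N\geq0}v^NZ_N$ satisfies:
\begin{equation}\label{eq:main}
Z(v)=\exp_*\left(\sum_{k>0}\frac{v^k}{k}\left(\sum_{i=1}^mw_i^k-\sum_{i=1}^nz_i^k-\frac{q^k-t^k}{1-t^k}z_0^k\right)L_k\right)
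\end{equation}
\end{thm}

The proof has two steps, and both draw on earlier ideas. The first step writes $Z(v)$ as a shuffle product of one-colour series. Such a factorization, in one fixed order, is proved in \cite{GG}, and our freezing argument is a two-block version of the one used there. A related multiplicativity statement appears in \cite{GZJ}, and it is remarked in \cite{GN} that trace formulas offer a route to shuffle commutativity. We replace the $F$-matrix by one orthogonality relation, Lemma \ref{lem:orth}, whose proof takes a few lines. This relation is the small part of the $F$-basis of \cite{MdS} that a trace requires, and it is analogous to the duality of opposite stable envelopes \cite{MO}.

The second step is where we depart most from \cite{GG,GN}. We relate the one-colour series to each other without computing them. The seam edge nearest to the tip forms a curl, and for the quantum trace a curl acts as a scalar. This is the Markov property of knot theory \cite{Jones,Turaev}. In our setting the scalar vanishes at $q=t^{n+1-m}$, and varying the number of colours gives identities for generic $q$. The same kind of interpolation produces the two-variable link polynomial from the $sl_n$ invariants in \cite{Turaev}.

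\subsection{Skew Macdonald functions}
We follow the notation of \cite{Macdonald}. In particular $n(\lambda)=\sum_i(i-1)\lambda_i$ and $c'_\lambda=\prod_{\square\in\lambda}(1-q^{a(\square)+1}t^{l(\square)})$. The box in row $r$ and column $s$ has content $\chi_\square=q^{s-1}t^{1-r}$. Attach the variables $x_1\dots x_N$ to the boxes of a skew diagram $\mu/\nu$ of size $N$. As in \cite{GG}, the evaluation $\ev_{\mu/\nu}$ at the contents is done in two steps: the variable of the box $(r,s)$ is replaced by $q^{s-1}y_r$, and then we set $y_r=t^{1-r}$. Define:
\begin{equation}\label{eq:a}
Y_\mu(u):=(1-u^{-1})\prod_{\square\in\mu}\zeta(\chi_\square/u),
\qquad
a_{\mu,\nu}:=(-1)^Nq^{n(\nu')-n(\mu')}\frac{c'_\mu}{c'_\nu}\prod_{\square\in\mu/\nu}\frac1{Y_\mu(\chi_\square)}
\end{equation}
Cancelling common factors in $Y_\mu$ leaves a product over the corners of $\mu$, which is how $a_{\mu,\nu}$ is written in \cite{GG}.

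\begin{thm}[{\cite[Theorem 1.2]{GG}}]\label{thm:Mac}
The evaluation $\ev_{\mu/\nu}(Z_N)$ is well defined and:
\begin{equation}\label{eq:Mac}
a_{\mu,\nu}\ev_{\mu/\nu}(Z_N)=P_{\mu/\nu}\left[w-z-\frac{q-t}{1-t}z_0\right]
\end{equation}
where the bracket denotes the substitution $p_k\mapsto\sum_{i=1}^m w_i^k-\sum_{i=1}^n z_i^k-\frac{q^k-t^k}{1-t^k}z_0^k$.
\end{thm}

We derive this from Theorem \ref{thm:main} and standard formulas of \cite{Macdonald}. The isomorphism between $\Ac$ and the ring of symmetric functions is not needed.

\subsection{Overview of the paper}
Section \ref{sec:model} sets up the $R$-matrix. Section \ref{sec:trace} proves the factorization, and Section \ref{sec:tip} computes the curl and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:skew} contains the application to Macdonald functions.

\section{The \texorpdfstring{$sl_{n+1|m}$}{sl(n+1|m)} vertex model}\label{sec:model}
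Let $V$ have basis $\ket0\dots\ket{n+m}$. The weights \eqref{eq:weights} are the entries of an operator $\check R(u)$ on $V\otimes V$ which takes $\ket{\text{top},\text{right}}$ to $\ket{\text{left},\text{bottom}}$. Let $\check R_i(u)$ denote its action on the factors $i,i+1$ of a tensor power of $V$. This is the $R$-matrix of $U_t(\widehat{sl}_{n+1|m})$ \cite{BazS,ABW}, and it satisfies the Yang--Baxter equation and unitarity:
\begin{equation}\label{eq:YB}
\check R_i(u)\check R_{i+1}(uu')\check R_i(u')=\check R_{i+1}(u')\check R_i(uu')\check R_{i+1}(u),
\qquad
\check R_i(u)\check R_i(u^{-1})=\id
\end{equation}
These two relations are the only results quoted in the proof of Theorem \ref{thm:main}.

Let $x=(x_1\dots x_N)$ be a list of distinct variables. To the exchange of its entries in positions $i,i+1$ we attach the operator $\check R_i(x_{i+1}/x_i)$. A sequence of exchanges leading from $x$ to a rearrangement $\tilde x$ gives an operator $R(\tilde x\from x)$ on $V^{\otimes N}$. By \eqref{eq:YB} it does not depend on the chosen sequence. It is unchanged when all variables are multiplied by $q$, it preserves the multiplicity of each label, and it fixes $\ket{0^N}$ and $\bra{0^N}$. Graphically, $R(x,y\from y,x)$ is the rectangular lattice with rows $x$ and columns $y$.

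\begin{dfn}
For lists $x,y$ of length $N$ define an operator on $V^{\otimes N}$:
\[
W(x;y):=(\bra{0^N}\otimes\id)\,R(x,y\from y,x)\,(\ket{0^N}\otimes\id)
\]
For a colour $c$, let $D^{(c)}_N(x;y):=\bra{c^N}W(x;y)\ket{c^N}$ be its domain-wall partition function.
\end{dfn}
Thus $W(x;y)$ is the square lattice with empty top and left boundaries, read as a map from the right boundary to the bottom one. It preserves the multiplicity of each label. Let $\hat\omega$ act as $\operatorname{diag}(\omega_0\dots\omega_{n+m})$ on every tensor factor. It commutes with the operators $R$, and \eqref{eq:Z} reads:
\begin{equation}\label{eq:trace}
Z_N=\Tr\big(\hat\omega\,W(x;qx)\big)
\end{equation}

\begin{lemma}
For any rearrangements $\tilde x$ of $x$ and $\tilde y$ of $y$:
\begin{equation}\label{eq:exchange}
W(\tilde x;\tilde y)=R(\tilde y\from y)\,W(x;y)\,R(x\from\tilde x)
\end{equation}
In particular, $Z_N$ is symmetric in $x_1\dots x_N$.
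\end{lemma}
\begin{proof}
Pass from $(\tilde y,\tilde x)$ to $(\tilde x,\tilde y)$ by way of $(y,x)$ and $(x,y)$. The two factors which act on $\ket{0^N}$ and $\bra{0^N}$ disappear, leaving \eqref{eq:exchange}. For $y=qx$ and $\tilde y=q\tilde x$ this is a conjugation, which does not change \eqref{eq:trace}.
\end{proof}
The functions $L_N$ and $D_N^{(c)}:=D_N^{(c)}(x;qx)$ are linear combinations of coefficients of $Z_N$ as a polynomial in the $\omega_a$, so they are symmetric too.

\section{The trace and the shuffle product}\label{sec:trace}
Fix any colour $c\neq0$ and let $U\subset V$ be spanned by the other labels. The weights depend only on the order and the types of the labels, so restricting to $U$ gives the model with one colour fewer. We denote its conic partition functions by $Z'_N$.

\subsection{Frozen regions}
Let $N=k+l$. An operator $X$ on $V^{\otimes N}$ which preserves multiplicities induces an operator on $U^{\otimes l}$:
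\[
[X]:=(\id\otimes\bra{c^k})\,X\,(\ket{c^k}\otimes\id)
\]
Let $\Theta$ be the invertible operator on $U^{\otimes l}$ which multiplies $\ket{b_1\dots b_l}$ by $t^{k\cdot\#\{j:\,b_j\prec c\}}$.

\begin{lemma}\label{lem:frozen}
Let $x',y'$ be lists of length $k$ and $x'',y''$ lists of length $l$. Then:
\begin{align}
[R(x'',y'\from y',x'')]&=\rho(x'';y')\,\Theta,
\qquad\rho(x'';y'):=\prod_{i=1}^k\prod_{j=1}^l\frac{y'_i-x''_j}{y'_i-tx''_j}\label{eq:rect}\\
[W(x',x'';y'',y')]&=D_k^{(c)}(x';y')\,\rho(x'';y')\,W(x'';y'')\,\Theta\label{eq:blocks}
\end{align}
\end{lemma}
\begin{proof}
In \eqref{eq:rect} exactly $k$ paths of colour $c$ enter a rectangle with $k$ columns, and all of them run from its top to its bottom. They therefore fill every vertical edge. Each horizontal label passes straight through, and all vertices are of the second kind in \eqref{eq:weights}. The product of their weights is $\rho\,\Theta$.

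For \eqref{eq:blocks}, cut the lattice into four blocks:
\[
\begin{tikzpicture}[xscale=1.15,yscale=0.6]
\draw (0,0) rectangle (4,4);
\draw (2,0)--(2,4) (0,2)--(4,2);
\node at (1,3) {$1$};
\node at (3,3) {$D_k^{(c)}(x';y')$};
\node at (1,1) {$W(x'';y'')$};
\node at (3,1) {$\rho(x'';y')\,\Theta$};
\node[above] at (1,4) {$\scriptstyle 0^l$};
\node[above] at (3,4) {$\scriptstyle 0^k$};
\node[left] at (0,3) {$\scriptstyle 0^k$};
\node[left] at (0,1) {$\scriptstyle 0^l$};
\node[right] at (4,3) {$\scriptstyle c^k$};
\node[below] at (3,0) {$\scriptstyle c^k$};
\end{tikzpicture}
\]
Paths move only left and down. All paths of colour $c$ leave through the last $k$ columns, so they avoid the two left blocks. All other paths enter through the last $l$ rows, so they avoid the two upper blocks. Hence the upper left block is empty, and the upper right block has domain-wall boundaries of colour $c$. The lower right block is the rectangle \eqref{eq:rect}, and its output is the input of $W(x'';y'')$.
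\end{proof}

\subsection{Removing a colour}
Let $V_k\subset V^{\otimes N}$ be spanned by the words with exactly $k$ letters $c$. For each $k$-subset $S\subseteq[N]$ define maps $I_S:U^{\otimes l}\to V_k$ and $J_S:V_k\to U^{\otimes l}$ by:
\[
I_S:=R(x\from x_S,x_{S^c})\,(\ket{c^k}\otimes\id),
\qquad
J_S:=(\id\otimes\bra{c^k})\,R(x_{S^c},x_S\from x)
\]

\begin{lemma}\label{lem:orth}
We have $J_TI_S=\delta_{S,T}\,\rho(x_{S^c};x_S)\,\Theta$.
\end{lemma}
\begin{proof}
By definition $J_TI_S=[R(x_{T^c},x_T\from x_S,x_{S^c})]$, so the case $S=T$ is \eqref{eq:rect}. Otherwise choose $i\in S\cap T^c$ and carry out the rearrangement in three stages. First move $x_i$ to the front of $x_S$. This only rescales $\ket{c^k}$. Next reorder the positions $2\dots N$ to reach $(x_i,x_{T^c\setminus\{i\}},x_T)$. The first letter is still $c$. Finally move $x_i$ to its place in $x_{T^c}$, using only the first $l$ positions. One of the $k$ letters $c$ thus ends up among the first $l$ positions, and $\id\otimes\bra{c^k}$ gives zero.
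\end{proof}

\begin{prop}\label{prop:remove}
For every colour $c\neq0$:
\begin{equation}\label{eq:remove}
Z_N=\sum_{k=0}^N\omega_c^k\,D_k^{(c)}*Z'_{N-k}
\end{equation}
\end{prop}
\begin{proof}
Assemble the $I_S$ into a map $I:\bigoplus_SU^{\otimes l}\to V_k$ and the $J_S$ into a map $J$ in the opposite direction. The two spaces have the same dimension. By Lemma \ref{lem:orth}, $JI$ is block diagonal and invertible, so $I$ and $J$ are invertible. Any operator $X$ on $V_k$ therefore satisfies:
\begin{equation}\label{eq:resolution}
\Tr X=\Tr\big((JI)^{-1}JXI\big)=\sum_{|S|=k}\frac{\Tr(\Theta^{-1}J_SXI_S)}{\rho(x_{S^c};x_S)}
\end{equation}
Take $X=\hat\omega\,W(x;qx)$. By \eqref{eq:exchange} and then \eqref{eq:blocks}:
\begin{align*}
J_SXI_S&=\omega_c^k\,\hat\omega\,[W(x_S,x_{S^c};qx_{S^c},qx_S)]\\
&=\omega_c^k\,D_k^{(c)}(x_S;qx_S)\,\rho(x_{S^c};qx_S)\;\hat\omega\,W(x_{S^c};qx_{S^c})\,\Theta
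\end{align*}
The operator $\Theta$ cancels in \eqref{eq:resolution}, and the remaining trace over $U^{\otimes l}$ is $Z'_l(x_{S^c})$. The two factors $\rho$ combine to:
\[
\frac{\rho(x_{S^c};qx_S)}{\rho(x_{S^c};x_S)}
=\prod_{i\in S,\,j\in S^c}\frac{(qx_i-x_j)(x_i-tx_j)}{(qx_i-tx_j)(x_i-x_j)}
=\prod_{i\in S,\,j\in S^c}\zeta(x_i/x_j)
\]
So the trace over $V_k$ is the $k$-th term of \eqref{eq:remove}.
\end{proof}

The function $D_k^{(c)}$ depends only on the type of $c$. Put $B_k:=D_k^{(c)}$ for a bosonic colour and $F_k:=(-1)^kD_k^{(c)}$ for a fermionic colour. Let $E_k$ be the constant function $1$ of $k$ variables. Write $B(v)=\sum_{k\geq0}v^kB_k$, and likewise $F(v)$ and $E(v)$. These three series have constant term $1$ and do not depend on $n,m$.

\begin{cor}\label{cor:factor}
The functions $B_k$ and $F_k$, $k\geq0$, all commute with each other under $*$, and:
\begin{equation}\label{eq:factor}
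Z(v)=F(w_1v)*\dots*F(w_mv)*B(z_1v)*\dots*B(z_nv)*E(z_0v)
\end{equation}
\end{cor}
\begin{proof}
Remove the colours one at a time using \eqref{eq:remove}. What remains is the empty lattice, with generating function $E(z_0v)$. The colours can be removed in any order, so \eqref{eq:factor} holds for any order of its first $n+m$ factors. Taking $n+m=2$ and cancelling the invertible series $E(z_0v)$ gives the commutativity.
\end{proof}

\section{The tip of the cone and the shuffle-exponential}\label{sec:tip}

\subsection{The vertex at the tip}
Let $\epsilon_a=1$ for bosonic labels and $\epsilon_a=-1$ for fermionic labels, and set $d_a:=\sum_{b\succ a}\epsilon_b$. The loop weights of the quantum trace are:
\begin{equation}\label{eq:qtrace}
\omega_a=\frac{t^{d_a}-t^{d_a+\epsilon_a}}{1-t}
\end{equation}
In particular $z_0=\omega_0=1$.

\begin{prop}\label{prop:tip}
Let $n\neq m$. For the loop weights \eqref{eq:qtrace} and $q=t^{n+1-m}$ we have $Z(v)=1$.
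\end{prop}
\begin{proof}
Since $q\neq t$, all vertex weights are finite. Let $N\geq1$ and consider the vertex in row $N$ and column $N$ of \eqref{eq:cone}. It has $u=q^{-1}$. Its bottom and right edges form a single seam edge, which meets no other vertex. Fix the labels of all other edges. The weight vanishes unless the top and left edges of this vertex have the same label $a$. Now sum over the label $b$ of the seam edge, including its loop weight $\omega_b$. By \eqref{eq:weights} the result is:
\[
\frac1{q-t}\left((1-t)\sum_{b\prec a}\omega_b+\big(qt^{d_a}-t^{d_a+\epsilon_a}\big)+q(1-t)\sum_{b\succ a}\omega_b\right)
\]
The middle term comes from $b=a$: it equals $(q-t)\omega_a$ for bosonic $a$ and $(1-qt)\omega_a$ for fermionic $a$. The first term telescopes to $t^{d_a+\epsilon_a}-t^{n+1-m}$ and the last one to $q(1-t^{d_a})$. The total is $(q-t^{n+1-m})/(q-t)=0$ for every $a$. Hence $Z_N=0$.
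\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Define functions $\beta_k,\phi_k$ of $k$ variables and scalars $\tau_k$ by:
\[
\log_*B(v)=\sum_{k>0}\frac{v^k}k\beta_k,
\qquad
\log_*F(v)=\sum_{k>0}\frac{v^k}k\phi_k,
\qquad
\tau_k:=\frac{q^k-t^k}{1-t^k}
\]
By Corollary \ref{cor:factor} all $\beta_k$ and $\phi_k$ commute. The denominators of these functions and of their shuffle products involve $q$ only through the factors $qx_i-tx_j$. We may therefore specialize $q$ to any integer power of $t$ other than $t$ itself.

We use Proposition \ref{prop:tip} in two cases:
\begin{align*}
m=0,\ n\geq1:&\qquad q=t^{n+1}, && z_i=t^{n+1-i}, && z_1^k+\dots+z_n^k=-\tau_k\\
n=0,\ m\geq1:&\qquad q=t^{1-m}, && w_i=t^{i-m}, && w_1^k+\dots+w_m^k=\tau_k
\end{align*}
With $Z(v)=1$ and $z_0=1$, the factorization \eqref{eq:factor} becomes, respectively:
\begin{equation}\label{eq:E}
E(v)=\exp_*\left(\sum_{k>0}\frac{v^k}k\tau_k\beta_k\right),
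\qquad
E(v)=\exp_*\left(-\sum_{k>0}\frac{v^k}k\tau_k\phi_k\right)
\end{equation}
Neither equation contains $n$ or $m$. In each degree in $v$, each of them is an equality of rational functions of $q$ which holds at infinitely many values of $q$. Both therefore hold identically. Comparing them gives $\beta_k=-\phi_k$, and now \eqref{eq:factor} reads, for all $n,m$:
\begin{equation}\label{eq:phi}
Z(v)=\exp_*\left(\sum_{k>0}\frac{v^k}k\left(\sum_{i=1}^mw_i^k-\sum_{i=1}^nz_i^k-\tau_kz_0^k\right)\phi_k\right)
\end{equation}
It remains to identify $\phi_k$. Take $n=m=1$, $z_0=0$, $z_1=1$, and differentiate with respect to $w_1$ at $w_1=1$. By \eqref{eq:Z} and \eqref{eq:L} the left side gives $\sum_{k>0}v^kL_k$. The exponent on the right side vanishes at this point, so the right side gives $\sum_{k>0}v^k\phi_k$. Thus $\phi_k=L_k$, and \eqref{eq:phi} is \eqref{eq:main}. \qed

\begin{remark}
The second equation in \eqref{eq:E} expresses $L_k$ through constant functions:
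\begin{equation}\label{eq:LE}
\sum_{k>0}\frac{v^k}k\,\frac{t^k-q^k}{1-t^k}\,L_k=\log_*E(v)
\end{equation}
The $E_k$ belong to the algebra $\Ac$, hence so do $L_k$ and the coefficients of $Z_N$. Equation \eqref{eq:LE} also connects $L_k$ with the elements introduced by Negu\c{t} \cite{Ng_rev}:
\[
S_k=\frac{(1-q)^k(1-t^{-1})^k}{(t-q)^k(1-t^{-k})}\operatorname{Sym}\left(\frac{\sum_{j=0}^{k-1}(q/t)^jx_{j+1}/x_1}{\prod_{j=1}^{k-1}(1-(q/t)x_{j+1}/x_j)}\prod_{i<j}\zeta(x_i/x_j)\right)
\]
where Sym sums over all permutations of the variables. In this normalization his exponential formula \cite{Ng_moduli} states that $\log_*E(v)=\sum_{k>0}\frac{v^k}k\frac{t^k-q^k}{1-q^k}S_k$. Hence $L_k=\frac{1-t^k}{1-q^k}S_k$, which is the symmetrization formula of \cite{GG}. This remark is not used in the proof of either theorem.
\end{remark}

\section{Skew Macdonald functions and lattice paths}\label{sec:skew}
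We evaluate shuffle products of the $F_k$ and match them with sums over tableaux. For straight shapes this idea is due to \cite{FHSSY}. The identity \eqref{eq:cocycle} below is the one behind the representation of the shuffle algebra in \cite{FT,Ng_moduli}. Throughout this section:
\[
h(u):=\frac{1-t^{-1}u}{1-qt^{-1}u},
\qquad\text{so that}\qquad
\zeta(u)=\frac{1-qu}{1-u}\,h(u)=\frac{h(u)}{h(tu)}
\]

\subsection{One fermionic colour}
The factorization of the fermionic domain-wall partition function is known, see \cite{FWZ}. We include the short argument.

\begin{lemma}\label{lem:F}
We have $F_k=(-1)^kq^{k(k-1)/2}\prod_{i,j=1}^kh(x_i/x_j)$.
\end{lemma}
\begin{proof}
For fermionic $c$, the function $\Delta(x;y):=D_k^{(c)}(x;y)\prod_{i,j}(y_j-tx_i)$ is a homogeneous polynomial of degree $k^2$. Row $i$ contains a vertex with $c$ on its right and $0$ on its left, so $x_i$ divides $\Delta$. Applying \eqref{eq:exchange} to the reversed lists $\bar x,\bar y$ gives:
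\[
\Delta(x;y)\prod_{i<j}(x_i-tx_j)(y_j-ty_i)=\Delta(\bar x;\bar y)\prod_{i<j}(x_j-tx_i)(y_i-ty_j)
\]
Hence $\Delta$ is divisible by $\prod_ix_i\prod_{i<j}(x_j-tx_i)(y_i-ty_j)$, which also has degree $k^2$. Setting $y=qx$ proves the claim up to a factor which depends only on $t$ and $k$. To find it, put $q=1$. Then $h=\zeta=1$ and $\tau_k=1$. Equation \eqref{eq:E} says that $F(v)$ is the inverse of $E(v)$, and this inverse is $E(-v)$ by the binomial theorem. So $F_k=(-1)^k$ at $q=1$, as required.
\end{proof}

Recall the tableau formula \cite[Ch.\ VI, \S7]{Macdonald}:
\begin{equation}\label{eq:tableau}
P_{\mu/\nu}(w_1\dots w_m)=\sum_{\nu=\kappa^0\subseteq\dots\subseteq\kappa^m=\mu}\ \prod_{i=1}^m\psi_{\kappa^i/\kappa^{i-1}}\,w_i^{|\kappa^i/\kappa^{i-1}|}
\end{equation}
where every $\kappa^i/\kappa^{i-1}$ is a horizontal strip. Let $\mu/\nu$ be a horizontal strip with $k$ boxes and choose $\ell\geq\mu_1$. Let $K\subseteq[\ell]$ be the set of columns of the strip, and put $\eta_s:=q^{s-1}t^{-\nu'_s}$. The contents of the strip are the $\eta_j$ with $j\in K$. We use the Pieri coefficient in the form:
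\begin{equation}\label{eq:psi}
\psi_{\mu/\nu}=q^{k(k-1)/2}\prod_{j\in K,\,s\in[\ell]\setminus K}\frac{\eta_j-q\eta_s}{\eta_j-\eta_s}
\ \times\ q^{n(\nu')-n(\mu')}\frac{c'_\mu}{c'_\nu}\prod_{j\in K}\frac1{1-q^\ell/\eta_j}
\end{equation}
This is read off from \cite[Ch.\ VI, \S6]{Macdonald} as follows. The number $\psi_{\mu/\nu}$ is the coefficient of $P_{\mu'}(\,\cdot\,;t,q)$ in $e_kP_{\nu'}(\,\cdot\,;t,q)$. If these polynomials are taken in $\ell$ variables and normalized to equal $1$ at $(1,q\dots q^{\ell-1})$, the coefficient is the first factor of \eqref{eq:psi}. The second factor undoes the normalization, by the evaluation formula:
\[
P_{\mu'}(1,q\dots q^{\ell-1};t,q)=\frac{q^{n(\mu')}}{c'_\mu}\prod_{\square\in\mu}(1-q^\ell/\chi_\square)
\]

\begin{lemma}\label{lem:a}
The constants $a_{\mu,\nu}$ are finite and non-zero. For partitions $\nu\subseteq\kappa\subseteq\mu$:
\begin{equation}\label{eq:cocycle}
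a_{\mu,\kappa}\,a_{\kappa,\nu}=a_{\mu,\nu}\prod_{\square\in\mu/\kappa,\ \square'\in\kappa/\nu}\zeta(\chi_\square/\chi_{\square'})
\end{equation}
If $\mu/\nu$ is a horizontal strip with $k$ boxes, then $a_{\mu,\nu}\ev_{\mu/\nu}(F_k)=\psi_{\mu/\nu}$.
\end{lemma}
\begin{proof}
Since $\zeta(u)=h(u)/h(tu)$, the product defining $Y_\mu$ telescopes down each column. For $\ell\geq\mu_1$ we get:
\[
Y_\mu(u)=(1-q^\ell/u)\prod_{s=1}^\ell\frac{u-q^{s-1}t^{-\mu'_s}}{u-q^st^{-\mu'_s}}
\]
No factor vanishes at the content of a box of $\mu$, which proves the first claim. By \eqref{eq:a}, the ratio $a_{\mu,\kappa}a_{\kappa,\nu}/a_{\mu,\nu}$ is the product of $Y_\mu(\chi_{\square'})/Y_\kappa(\chi_{\square'})$ over $\square'\in\kappa/\nu$, and this is \eqref{eq:cocycle}. For a horizontal strip and $j\in K$ the last display gives:
\[
Y_\mu(\eta_j)=(1-q^\ell/\eta_j)\prod_{i\in K}h(\eta_i/\eta_j)\prod_{s\in[\ell]\setminus K}\frac{\eta_j-\eta_s}{\eta_j-q\eta_s}
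\]
In $a_{\mu,\nu}\ev_{\mu/\nu}(F_k)$ the signs and the factors $h$ cancel by Lemma \ref{lem:F}, leaving \eqref{eq:psi}.
\end{proof}

\subsection{Evaluation of shuffle products}
For the sake of induction we allow slightly more general shapes. Let $\nu$ be a partition and let $\mu$ be any finite integer sequence with $\mu_r\geq\nu_r$ for all $r$. The shape $\mu/\nu$ consists of the boxes $(r,s)$ with $\nu_r<s\leq\mu_r$.

\begin{lemma}\label{lem:ev}
On any such shape of the appropriate size, the first step of $\ev_{\mu/\nu}$ takes a shuffle product of $F_k$'s to a function which is regular at $y_r=t^{1-r}$. If $\mu$ is a partition and $G$ is such a product, then:
\begin{equation}\label{eq:branch}
a_{\mu,\nu}\ev_{\mu/\nu}(F_k*G)=\sum_\kappa\psi_{\mu/\kappa}\;a_{\kappa,\nu}\ev_{\kappa/\nu}(G)
\end{equation}
where the sum runs over partitions $\kappa\supseteq\nu$ such that $\mu/\kappa$ is a horizontal strip with $k$ boxes.
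\end{lemma}
\begin{proof}
We use induction on the number of factors, starting from the empty product. By Lemma \ref{lem:F}:
\[
F_k*G=(-1)^kq^{k(k-1)/2}\sum_{|S|=k}\ \prod_{i\in S}\prod_{j=1}^Nh(x_i/x_j)\prod_{i\in S,\,j\in S^c}\frac{x_j-qx_i}{x_j-x_i}\;G(x_{S^c})
\]
No denominator vanishes in the first step of the evaluation. The factors $x_j-qx_i$ remove every term in which a box of $S$ has its right neighbour in $S^c$. So we may assume that $S=\mu/\kappa$ and $S^c=\kappa/\nu$, where $\nu_r\leq\kappa_r\leq\mu_r$.

At $y_r=t^{1-r}$ the factor $G(x_{S^c})$ is regular by induction, and $x_j\neq x_i$ because the contents are distinct. For fixed $i$, the product of $h(x_i/x_j)$ over the boxes $j$ of row $r$ telescopes to:
\begin{equation}\label{eq:row}
\frac{1-q^{1-\mu_r}x_i/(ty_r)}{1-q^{1-\nu_r}x_i/(ty_r)}
\end{equation}
The denominator could vanish only if $i$ were the box $(r-1,\nu_r)$. This box is not in the shape, because $\nu$ is a partition. Regularity follows.

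Now let $\mu$ be a partition. If $\kappa_{r-1}<\mu_r$ for some $r$, then the box $(r-1,\mu_r)$ lies in $S$ and the numerator of \eqref{eq:row} vanishes. In the surviving terms $\kappa$ is therefore a partition and $\mu/\kappa$ is a horizontal strip. No box of $\mu$ then lies one step below and one step to the right of a box of $S$, so each factor $h(x_i/x_j)$ is finite on its own. The term indexed by $\kappa$ equals:
\[
\ev_{\mu/\kappa}(F_k)\,\ev_{\kappa/\nu}(G)\prod_{\square\in\mu/\kappa,\ \square'\in\kappa/\nu}\zeta(\chi_\square/\chi_{\square'})
\]
Multiplying by $a_{\mu,\nu}$ and applying Lemma \ref{lem:a} gives \eqref{eq:branch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mac}]
Each $L_k=\phi_k$ is a $\mathbb Q$-linear combination of shuffle products of $F_j$'s. By Theorem \ref{thm:main} and Lemma \ref{lem:ev}, the evaluation of $Z_N$ is well defined and has the form:
\[
a_{\mu,\nu}\ev_{\mu/\nu}(Z_N)=f\left[w-z-\frac{q-t}{1-t}z_0\right]
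\]
for a symmetric function $f$ of degree $N$ which does not depend on $n,m$. To find $f$, take $n=0$ and $z_0=0$, so that $Z(v)=F(w_mv)*\dots*F(w_1v)$. Iterating \eqref{eq:branch} produces the sum \eqref{eq:tableau}. Hence $f(w_1\dots w_m)=P_{\mu/\nu}(w_1\dots w_m)$ for every $m$, and $f=P_{\mu/\nu}$.
\end{proof}

\subsection{Example}
Put $\sigma:=E_1*E_1=\zeta(x_1/x_2)+\zeta(x_2/x_1)$. The first two orders of \eqref{eq:LE} give:
\[
L_1=\frac{1-t}{t-q},
\qquad
L_2=\frac{1-t^2}{q^2-t^2}(\sigma-2)
\]
For the shape $(2,1)/(1)$ the contents are $(x_1,x_2)=(q,t^{-1})$, and:
\[
\sigma=\frac{2+q+t+2qt}{(1+q)(1+t)},
\qquad
a_{(2,1),(1)}=\frac{(1+q)(1+t)(q-t)^2}{(1-t)(1-qt^2)}
\]
When all $z_i$ vanish, Theorem \ref{thm:main} gives $Z_2=\frac12p_1(w)^2\,L_1*L_1+\frac12p_2(w)\,L_2$. Therefore:
\[
a_{(2,1),(1)}\ev_{(2,1)/(1)}(Z_2)=\sum_iw_i^2+\frac{(1-t)(2+q+t+2qt)}{1-qt^2}\sum_{i<j}w_iw_j
\]
This is $P_{(2,1)/(1)}(w)$, in agreement with the enumeration of paths in \cite{GG}.

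\end{document}
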